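\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\Kq}{K^{(2)}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic twists and subgroups of finite index]{Quadratic twists of elliptic curves and multiplicative subgroups of finite index}
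\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a field $K$ which is not algebraic over a finite field. Larsen conjectured that $E$ has infinite rank over the fixed field of any finitely many automorphisms of the separable closure of $K$, and Im and Larsen proved this in characteristic $0$. We show, in every characteristic and with no assumption on the $2$-torsion of $E$, that the rank is already infinite over the part of this fixed field which is abelian of exponent $2$ over $K$. In particular, if $K$ has only finitely many separable quadratic extensions, then $E(K)$ itself has infinite rank. The main step is the following consequence of the polynomial van der Waerden theorem: over an infinite field of characteristic different from $2$, every cubic polynomial takes values in every coset of every multiplicative subgroup whose index is finite and prime to $3$.
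\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Frey and Jarden \cite{FJ} says that the Mordell--Weil theorem fails badly over a `typical' large algebraic field. To state it, let $K$ be a field with separable closure $\Ks$ and absolute Galois group $G_K$. Given a Galois extension $M\subset\Ks$ of $K$ and a tuple $\sigma=(\sigma_1,\dots,\sigma_n)\in G_K^n$, write $M(\sigma)$ for the subfield of $M$ fixed by all the $\sigma_i$. Frey and Jarden proved that if $K$ is infinite and finitely generated and $A$ is a non-zero abelian variety over $K$, then $A\big(\Ks(\sigma)\big)$ has infinite rank\footnote{The rank of an abelian group $\Gamma$ is the dimension of $\Gamma\otimes\Q$ over $\Q$.} for almost every $\sigma$ with respect to the Haar measure.

A well known conjecture of Larsen (see \cite{Larsen} and the survey \cite{ILsurvey}) asserts that there are no exceptional tuples $\sigma$ at all. For elliptic curves, Im and Larsen obtained the following results.

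\begin{theorem}\label{thm_known}
Let $E$ be an elliptic curve over an infinite finitely generated field $K$ and let $\sigma\in G_K^n$. Then $E\big(\Ks(\sigma)\big)$ has infinite rank in each of the following cases:
\begin{enumerate}
\item $\operatorname{char}K\neq2$ and $n=1$ \cite{ILcyclic};
\item $\operatorname{char}K\neq2$ and all the $2$-torsion points of $E$ are defined over $K$ \cite{ILHJ};
\item $\operatorname{char}K=0$ \cite{IL25}.
\end{enumerate}
\end{theorem}

The proof of part (2) is Ramsey-theoretic. The curve has an equation $y^2=(x-e_1)(x-e_2)(x-e_3)$ with $e_i\in K$, and the Hales--Jewett theorem is used to control the square classes of the three linear factors. The resulting points are defined over quadratic extensions of $K$, and so they lie in a much smaller field than the conjecture allows. This suggests a stronger form of the conjecture, in which $\Ks$ is replaced by the maximal abelian extension $\Kab$.

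\begin{question}\label{q_abelian}
Let $E$ be an elliptic curve over an infinite finitely generated field $K$. Does $E\big(\Kab(\sigma)\big)$ have infinite rank for every $n$ and every $\sigma\in G_K^n$?
\end{question}

This problem was studied by Im and Lozano-Robledo \cite{ILR}, who answered it for $n=1$ and certain curves over number fields. The method of \cite{ILHJ} answers it for curves with rational $2$-torsion. One cannot reduce to this case by passing to $L=K(E[2])$, because a quadratic extension of $L$ is usually not abelian over $K$, and part (3) of Theorem \ref{thm_known} does not place its points in $\Kab$. To our knowledge, Question \ref{q_abelian} has remained open even for $K=\Q$.

Our main result gives an affirmative answer. Let $\Kq\subset\Kab$ denote the compositum of all separable quadratic extensions of $K$.

\begin{theorem}\label{thm_main}
Let $K$ be a field which is not algebraic over a finite field, let $E$ be an elliptic curve over $K$, let $n\in\N$ and let $\sigma\in G_K^n$. Then $E\big(\Kq(\sigma)\big)$ has infinite rank.
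\end{theorem}

If $\Kq$ is finite over $K$, one can choose $\sigma$ so that $\Kq(\sigma)=K$. Hence we have:

\begin{corollary}\label{cor_fewquadratic}
Let $K$ be a field which is not algebraic over a finite field and which has only finitely many separable quadratic extensions. Then $E(K)$ has infinite rank for every elliptic curve $E$ over $K$.
\end{corollary}

When $\operatorname{char}K\neq2$, the finiteness assumption says that $K$ has finitely many square classes. This is much weaker than finite generation of $G_K$ and, unlike the latter, it is not inherited by finite extensions (see \cite[Chapter VII]{Lam}).

We deduce Theorem \ref{thm_main} from a statement about quadratic twists. Let $X(K)$ be the group of continuous homomorphisms $G_K\to\{\pm1\}$ and let $E^\chi$ be the twist of $E$ by $\chi\in X(K)$.

\begin{theorem}\label{thm_twists}
Let $E$ be an elliptic curve over an infinite finitely generated field $K$. Then every coset of every finite index subgroup of $X(K)$ contains infinitely many $\chi$ for which $E^\chi(K)$ has positive rank.
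\end{theorem}

Over the rational numbers this takes a concrete form.

\begin{corollary}\label{cor_Q}
Let $f\in\Q[x]$ be a cubic polynomial without repeated roots, let $g_1,\dots,g_n:\N\to\{\pm1\}$ be completely multiplicative functions and let $m\in\N$. Then there are infinitely many square-free $d\in\N$ such that $g_j(d)=g_j(m)$ for all $j$ and the curve $dy^2=f(x)$ has infinitely many rational points.
\end{corollary}

\begin{remark}
The functions $g_j$ are arbitrary, so the conditions on $d$ need not be congruence conditions. Moreover, the root number of the twist by $d$ depends only on the square classes of $d$ in finitely many completions of $\Q$. One can therefore choose $m$ and the $g_j$ so that all the twists under consideration have root number $+1$. In that case neither parity considerations nor Goldfeld's conjecture would supply any twist of positive rank.
\end{remark}

Outside of characteristic $2$, all of the above rests on the following theorem, in which elliptic curves do not appear.

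\begin{theorem}\label{thm_cubic}
Let $K$ be an infinite field with $\operatorname{char}K\neq2$, let $H\subset K^*$ be a subgroup whose index is finite and not divisible by $3$, and let $f\in K[x]$ have degree $3$. Then every coset of $H$ contains $f(t)$ for infinitely many $t\in K$.
\end{theorem}

The main case is that of an irreducible $f$, which has no linear factors to be colored. Instead we factor the \emph{values} of $f$. If $\theta$ is a root of $f$, then $t-\theta$ can be written in many ways as a product of two elements of $K(\theta)$ and a scalar. We keep the first factor fixed and use the polynomial van der Waerden theorem to keep the norm of the second in a single coset of $H$, while the scalar runs through all the cosets.

Theorem \ref{thm_cubic} also bears on the conjecture of Junker and Koenigsmann \cite{JK} that, over an infinite field with finitely generated absolute Galois group, every smooth curve with a rational point has infinitely many. Taking for $H$ the group of $n$-th powers we obtain:

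\begin{corollary}\label{cor_superelliptic}
Let $K$ be an infinite field with $\operatorname{char}K\neq2$, let $n\in\N$ be prime to $3$ and assume that $K^*/(K^*)^n$ is finite. Then, for every cubic $f\in K[x]$, the equation $y^n=f(x)$ has infinitely many solutions in $K$.
\end{corollary}

If $n$ is invertible in $K$ and $f$ is separable, these curves have genus $n-1$, and $K^*/(K^*)^n$ is finite whenever $G_K$ is finitely generated. The roots of $f$ are not required to be rational.

Here is the plan of the paper. Section \ref{sec_prelim} collects some standard facts about twists and torsion points. In Section \ref{sec_colorings} we derive two coloring lemmas from the polynomial van der Waerden theorem. Section \ref{sec_main} contains the proof of Theorem \ref{thm_cubic}, of its additive substitute in characteristic $2$, and of Theorems \ref{thm_twists} and \ref{thm_main}. In Section \ref{sec_higher} we discuss the limits of the method and propose a conjecture for polynomials of higher degree.

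\section{Preliminaries: quadratic characters, twists, torsion points}\label{sec_prelim}

The group $X(K)$ is a vector space over $\F_2$. If $\operatorname{char}K\neq2$, Kummer theory identifies it with $K^*/(K^*)^2$, the class of $c$ corresponding to the character $\tau\mapsto\tau(\sqrt c)/\sqrt c$. If $\operatorname{char}K=2$, put $\wp(z)=z^2+z$. Artin--Schreier theory then identifies $X(K)$ with $K/\wp(K)$, the class of $c$ corresponding to $\tau\mapsto(-1)^{\tau(z)-z}$, where $\wp(z)=c$.

For an elliptic curve $E$ over $K$ and $\chi\in X(K)$ we have
$$E^\chi(K)\cong\big\{P\in E(\Ks):\tau P=\chi(\tau)P\text{ for all }\tau\in G_K\big\}.$$

\begin{definition}
A point $P\in E(\Ks)$ has \emph{type} $\chi$ if $P\neq-P$ and $\tau P=\chi(\tau)P$ for every $\tau\in G_K$.
\end{definition}

A point has at most one type. A point of type $\chi$ is defined over the fixed field of $\ker\chi$, and so has degree at most $2$ over $K$.

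\begin{lemma}\label{lemma_infinite}
If $K$ is an infinite finitely generated field, then $X(K)$ is infinite.
\end{lemma}

\begin{proof}
The field $K$ has a subfield $k$ isomorphic to $\Q$ or to a rational function field $\F_p(u)$, and $X(k)$ is infinite. The algebraic closure of $k$ in $K$ is finite over $k$, so the natural map $X(k)\to X(K)$ has finite kernel.
\end{proof}

The next lemma is well known. We include a proof which covers all characteristics.

\begin{lemma}\label{lemma_torsion}
Let $E$ be an elliptic curve over a finitely generated field $K$. Then $E$ has only finitely many torsion points of degree at most $2$ over $K$.
\end{lemma}

\begin{proof}
Choose an integrally closed finitely generated ring $R$, with fraction field $K$, over which $E$ extends to an elliptic curve $\cE$. If $\operatorname{char}K>0$ and $E$ is ordinary, we invert the Hasse invariant, so that all the fibers of $\cE$ are ordinary. Let $\mathfrak m$ be a maximal ideal of $R$. The field $k=R/\mathfrak m$ is finite; let $\ell$ be its characteristic and let $k'$ be its quadratic extension. Let $\bar R$ be the integral closure of $R$ in an algebraic closure $\bar K$, and fix a maximal ideal of $\bar R$ above $\mathfrak m$.

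Since $\cE[N]$ is finite and flat over $R$, we have $E[N](\bar K)=\cE[N](\bar R)$, and reduction is a surjective homomorphism from this group onto $\cE[N](\bar k)$. It is injective whenever the two groups have the same order. This is the case for all $N$ if $\operatorname{char}K>0$, and for all $N$ prime to $\ell$ if $\operatorname{char}K=0$.

Let $P\in E[N](\bar K)$ have degree at most $2$. As $R$ is integrally closed, the value at $P$ of any regular function on $\cE[N]$ is a root of a monic polynomial over $R$ of degree at most $2$. Hence $P$ reduces to a point of $\cE(k')$, and $MP$ reduces to $0$, where $M=|\cE(k')|$. In positive characteristic it follows that $MP=0$. In characteristic $0$ it follows that the order of $MP$ is a power of $\ell$. Repeating the argument with a maximal ideal of another residue characteristic, we get an integer $M'$, independent of $P$, such that $MM'P=0$. In both cases the order of $P$ is bounded.
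\end{proof}

\section{Auxiliary results involving colorings}\label{sec_colorings}

Our only combinatorial input is the polynomial van der Waerden theorem for fields. It is a consequence of the polynomial Hales--Jewett theorem of Bergelson and Leibman \cite{BL}; see also \cite{BLM} for a density version.\footnote{It suffices to know the theorem for countable fields, since one can restrict the coloring to a countably infinite subfield containing the coefficients of the $p_i$.}

\begin{theorem}\label{thm_pvdw}
Let $K$ be an infinite field, let $m\in\N$ and let $p_1,\dots,p_k:K\to K^m$ be maps whose coordinates are polynomials over $K$ with zero constant term. For every finite coloring of $K^m$ there are $v\in K^m$ and $d\in K^*$ such that $v+p_1(d),\dots,v+p_k(d)$ have the same color.
\end{theorem}

The first lemma uses only the linear case. Arguments of this kind appear in the work of Bergelson and Shapiro \cite{BS} and of Turnwald \cite{Turnwald} on subgroups of finite index, and in \cite{ILHJ}.

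\begin{lemma}\label{lemma_shift}
Let $K$ be an infinite field, let $H\subset K^*$ be a subgroup of finite index and let $S\subset K$ be finite and non-empty. Then there are infinitely many $T\in K$ for which $T+S$ is contained in a single coset of $H$.
\end{lemma}

\begin{proof}
Color $K$ by the cosets of $H$, giving $0$ a color of its own. Let $S'\subset K$ be a finite set with $|S'|\geq2$. By Theorem \ref{thm_pvdw} there are $v\in K$ and $d\in K^*$ such that $v+d(S+S')$ is monochromatic. This set has at least two elements, so it lies in a coset of $H$. Dividing by $d$, we see that $v/d+S+S'$ also lies in a coset of $H$. Thus every $T\in v/d+S'$ has the required property, and $|S'|$ is arbitrarily large.
\end{proof}

The second lemma provides monochromatic points on a line whose slope is dictated by the starting point.

\begin{lemma}\label{lemma_tangent}
Let $K$ be an infinite field with $\operatorname{char}K\neq2$, let $\Lambda\subset K$ be finite and let $r\in\N$. There is a finite set $\Omega\subset K^2$ such that, for every coloring of $\Omega$ with $r$ colors, one can find $x,y\in K$ and $d\in K^*$ for which the points
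\begin{equation}\label{eq_tangent}
(x-\lambda d,\ y+\lambda dx),\qquad\lambda\in\Lambda,
\end{equation}
belong to $\Omega$ and have the same color.
\end{lemma}

\begin{proof}
By compactness of $\{1,\dots,r\}^{K^2}$, it is enough to find a monochromatic configuration \eqref{eq_tangent} for every coloring $\kappa:K^2\to\{1,\dots,r\}$. Apply Theorem \ref{thm_pvdw} to the coloring $\kappa'(u,w)=\kappa(u,w-u^2/2)$. We get $(x,w)\in K^2$ and $d\in K^*$ such that $\kappa'(x-\lambda d,\,w+\lambda^2d^2/2)$ is the same for all $\lambda\in\Lambda$. Since
$$w+\frac{\lambda^2d^2}2-\frac{(x-\lambda d)^2}2=\Big(w-\frac{x^2}2\Big)+\lambda dx,$$
we may take $y=w-x^2/2$.
\end{proof}

\section{Values of polynomials in a prescribed coset}\label{sec_main}

\subsection{A norm identity}

In this subsection $K$ is any field and $f(X)=X^3+aX^2+bX+c\in K[X]$. Let $\theta$ be the image of $X$ in the algebra $K[X]/(f)$. For an element $h$ of this algebra, let $N(h)\in K$ be the determinant of multiplication by $h$. The map $N$ is multiplicative, and for $t\in K$ we have $N(t)=t^3$ and $N(t-\theta)=f(t)$.

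To each point $\omega=(x,y)\in K^2$ we attach two polynomials of degree $3$ in a variable $T$:
\begin{align*}
Q_\omega(T)&=N\big(\theta^2+(x+a)\theta+y+T\big),\\
Q^*_\omega(T)&=N\big(\theta^2+(x+a)\theta+b-x^2-y-T\big).
\end{align*}

\begin{definition}
Given $\omega=(x,y)$ and $\omega'=(x',y')$ in $K^2$, we write $\omega\to\omega'$ if $x'\neq x$ and $y'=y+(x-x')x$.
\end{definition}

Note that $(x,y)\to(x-\lambda d,\,y+\lambda dx)$ whenever $\lambda d\neq0$.

\begin{lemma}\label{lemma_identity}
Let $\omega=(x,y)$ and $\omega'=(x',y')$ satisfy $\omega\to\omega'$. There are an element $s=s_{\omega,\omega'}\in K$ and a monic quadratic polynomial $C=C_{\omega,\omega'}$ over $K$ such that, for every $T\in K\setminus\{-s\}$,
\begin{equation}\label{eq_identity}
f\left(\frac{C(T)}{(x-x')(T+s)}\right)=-\frac{Q^*_\omega(T)\,Q_{\omega'}(T)}{(x-x')^3(T+s)^3}.
\end{equation}
\end{lemma}

\begin{proof}
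Put $v=b-x^2-y-T$, $v'=y'+T$ and $e=x+x'+a$. The relation $\omega\to\omega'$ gives
\begin{equation}\label{eq_incidence}
v+v'+xx'=b.
\end{equation}
Consider the polynomial
$$\big(X^2+(x+a)X+v\big)\big(X^2+(x'+a)X+v'\big)-(X+e)f(X).$$
Its coefficients of $X^4$ and $X^3$ are $0$. Its coefficient of $X^2$ is
$$v+v'+(x+a)(x'+a)-b-ae=v+v'+xx'-b=0.$$
Using \eqref{eq_incidence} to eliminate $v$, we find that its coefficient of $X$ is
$$B=(x+a)v'+(x'+a)v-c-be=(x-x')v'-\big(xx'^2+axx'+bx+c\big).$$
Thus $B=(x-x')(T+s)$, where
$$s=y'-\frac{xx'^2+axx'+bx+c}{x-x'}.$$
The constant term is $-C(T)$, where $C(T)=ce-vv'$ is monic of degree $2$ in $T$. Substituting $X=\theta$ we obtain
$$\big(\theta^2+(x+a)\theta+v\big)\big(\theta^2+(x'+a)\theta+v'\big)=-B\left(\frac{C(T)}B-\theta\right).$$
Applying $N$ to both sides gives \eqref{eq_identity}.
\end{proof}

\subsection{Dealing with characteristic different from $2$}

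In the right hand side of \eqref{eq_identity} there are four factors to control. We will hold $Q^*_\omega(T)$ fixed, apply Lemma \ref{lemma_shift} to $T+s$ and Lemma \ref{lemma_tangent} to $Q_{\omega'}(T)$, and let $x-x'$ vary. The order of the choices matters: the set $\Omega$ comes first, then $T$, and only then the coloring of $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm_cubic}]
Dividing $f$ by its leading coefficient only permutes the cosets, so we may assume that $f$ is monic. Let $\pi:K^*\to K^*/H$ be the quotient map, let $r=[K^*:H]$ and let $\Lambda\subset K^*$ be a set of representatives of the cosets of $H$. Fix a finite set $Z\subset K$. It suffices to show that every coset contains $f(t)$ for some $t\in K\setminus Z$.

Let $\Omega$ be the finite set provided by Lemma \ref{lemma_tangent} for $\Lambda\cup\{0\}$ and $r$, and let
$$S=\{s_{\omega,\omega'}:\omega,\omega'\in\Omega,\ \omega\to\omega'\}.$$
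We choose $T\in K$ with the following three properties.
\begin{enumerate}
\item The set $T+S$ is contained in a single coset $\gamma\in K^*/H$.
\item For all $\omega\in\Omega$ we have $Q_\omega(T)\neq0$ and $Q^*_\omega(T)\neq0$.
\item For all $z\in Z$ and all $\omega=(x,y)$, $\omega'=(x',y')$ in $\Omega$ with $\omega\to\omega'$, we have $C_{\omega,\omega'}(T)\neq z(x-x')(T+s_{\omega,\omega'})$.
\end{enumerate}
This is possible because infinitely many $T$ satisfy (1), by Lemma \ref{lemma_shift}, while (2) and (3) exclude only the roots of finitely many polynomials of degree $3$ or $2$.

Now give each $\omega'\in\Omega$ the color $\pi\big(Q_{\omega'}(T)\big)$. By the choice of $\Omega$, there are $\omega=(x,y)\in\Omega$, $d\in K^*$ and $\delta\in K^*/H$ such that, for every $\lambda\in\Lambda$, the point $\omega_\lambda=(x-\lambda d,\,y+\lambda dx)$ lies in $\Omega$ and has color $\delta$. We have $\omega\to\omega_\lambda$. Define
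$$t_\lambda=\frac{C_{\omega,\omega_\lambda}(T)}{\lambda d\,(T+s_{\omega,\omega_\lambda})}.$$
The denominator is non-zero by (1), and $t_\lambda\notin Z$ by (3). From (2) and Lemma \ref{lemma_identity} we see that $f(t_\lambda)\neq0$ and
$$\pi\big(f(t_\lambda)\big)=\Big(\pi\big(-Q^*_\omega(T)\big)\,\delta\,\gamma^{-3}\,\pi(d)^{-3}\Big)\cdot\pi(\lambda)^{-3}.$$
The expression in the large parentheses does not depend on $\lambda$. Since $3\nmid r$, cubing is a bijection of $K^*/H$. Therefore $\pi\big(f(t_\lambda)\big)$ takes every value in $K^*/H$ as $\lambda$ runs through $\Lambda$.
\end{proof}

\subsection{Dealing with characteristic $2$}

In characteristic $2$, quadratic extensions are governed by the additive group, and linear algebra takes the place of the coloring lemmas. The first case of the next proposition is a qualitative form of cancellation in Kloosterman sums; related results for infinite fields were obtained by Bj\"orklund and Fish \cite{BF}.

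\begin{proposition}\label{prop_char2}
Let $K$ be an infinite field of characteristic $2$ and let $W\subset K$ be an additive subgroup of finite index containing $\wp(K)$. Let $\alpha\in K^*$ and $\beta,c\in K$.
\begin{enumerate}
\item There is $t\in K^*$ such that $t+\alpha t^{-2}\in c+W$.
\item There is $t\in K$ such that $\alpha t^3+\beta t\in c+W$.
\end{enumerate}
\end{proposition}

\begin{proof}
The additive maps $\psi:K\to\F_2$ form a vector space over $K$, with $(u\psi)(s)=\psi(us)$. Let $\Psi$ be the finite group of those $\psi$ which vanish on $W$.

(1) The additive group $V=\{u\in K:\alpha u^2\in W\}$ has finite index, say $2^m$. Let $\cL$ be the set of non-zero linear forms in $m+1$ variables with coefficients in $\F_2$. No two of them are proportional over $K$, so the rational functions $1/\ell$, $\ell\in\cL$, are linearly independent over $K$. Hence, for each non-zero family $(\psi_\ell)\in\Psi^{\cL}$, the sum $\sum_\ell\ell^{-1}\psi_\ell$ is a non-zero rational function with values in the finite dimensional $K$-span of $\Psi$. There are finitely many such families and $K$ is infinite. So there is $u\in K^{m+1}$ at which no $\ell\in\cL$ vanishes and none of these sums vanishes.

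It follows that the additive map
$$K\to(K/W)^{\cL},\qquad s\mapsto\big(s/\ell(u)+W\big)_{\ell\in\cL},$$
is surjective, because no non-zero $\F_2$-linear functional annihilates its image. Its fibers are infinite, so there is $s\neq0$ with $s/\ell(u)\in c+W$ for all $\ell\in\cL$. The elements $\ell(u)/s$, together with $0$, form an additive group of order $2^{m+1}$, which must contain a non-zero element $\ell(u)/s$ of $V$. For $t=s/\ell(u)$ we then have $t\in c+W$ and $\alpha t^{-2}\in W$.

(2) Let $g(t)=\alpha t^3+\beta t$ and fix a non-zero $\psi\in\Psi$. Since $\wp(K)\subset W$, we have $\psi(s^2)=\psi(s)$ for all $s\in K$. The function $\psi\circ g$ is a quadratic form over $\F_2$, and its associated alternating form is
$$B_\psi(t,u)=\psi(\alpha t^2u+\alpha tu^2)=\psi\big(t^2(\alpha u+\alpha^2u^4)\big).$$
We claim that the radical of $B_\psi$ has infinite index in $K$.

Let $M=\{w\in K:\psi(t^2w)=0\text{ for all }t\in K\}$. This set is closed under addition and under multiplication by squares. It contains no non-zero square, because $\psi(t^2v^2)=\psi(tv)$. If $s\neq0$ and $s^2$ lies in the radical, then $\alpha s^2+\alpha^2s^8\in M$, and hence $\alpha+\alpha^2s^6\in M$. For two such elements $s,s'$ we get $\alpha^2(s^3+s'^3)^2\in M$, which forces $s^3=s'^3$. So the radical contains at most four squares. The squares form an infinite additive group, and the claim follows.

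By the claim, $B_\psi$ has arbitrarily large rank on finite subgroups of $K$. Write $|\Psi|=2^k$ and choose a finite subgroup $U\subset K$ on which $B_\psi$ has rank at least $2k$ for every non-zero $\psi\in\Psi$. Squaring and substituting $t'=t+u$ gives
$$\bigg|\frac1{|U|}\sum_{t\in U}(-1)^{\psi(g(t))}\bigg|^2\leq\frac1{|U|}\sum_{u\in U}\bigg|\frac1{|U|}\sum_{t\in U}(-1)^{B_\psi(t,u)}\bigg|\leq2^{-2k}.$$
Therefore the proportion of $t\in U$ with $g(t)\in c+W$ equals
$$\frac1{2^k}\sum_{\psi\in\Psi}\frac1{|U|}\sum_{t\in U}(-1)^{\psi(g(t)+c)}\geq\frac1{2^k}\left(1-\frac{2^k-1}{2^k}\right)>0.\qedhere$$
\end{proof}

\subsection{Proofs of the main results}

We first combine the two previous subsections in a single statement.

\begin{proposition}\label{prop_type}
Let $E$ be an elliptic curve over an infinite field $K$ and let $Y\subset X(K)$ be a coset of a subgroup of finite index. Then $E$ has a point of type $\chi$ for some $\chi\in Y$.
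\end{proposition}

\begin{proof}
Assume first that $\operatorname{char}K\neq2$, so that $E$ has an equation $y^2=f(x)$ with $f$ cubic. The set $Y$ corresponds to a coset $cH$, where $H\subset K^*$ has finite index and contains the squares. This index is a power of $2$, so Theorem \ref{thm_cubic} gives $t\in K$ with $f(t)\in cH$. The point $\big(t,\sqrt{f(t)}\big)$ has its type in $Y$.

Assume now that $\operatorname{char}K=2$. Then $Y$ corresponds to a coset $c+W$, where $W\supset\wp(K)$ has finite index in $K$. By \cite[Appendix A]{Silverman}, the curve $E$ has an equation of one of the forms
$$y^2+xy=x^3+a_2x^2+a_6\quad(a_6\neq0),\qquad y^2+a_3y=x^3+a_4x+a_6\quad(a_3\neq0).$$
In the first case, for $t\in K^*$, the point $P=(t,tz)$ lies on $E$ when $\wp(z)=t+a_2+a_6t^{-2}$. In the second case, for $t\in K$, the point $P=(t,a_3z)$ lies on $E$ when $\wp(z)=(t^3+a_4t+a_6)/a_3^2$. In both cases, replacing $z$ by $z+1$ replaces $P$ by $-P\neq P$, so the type of $P$ is the character attached to $\wp(z)$. By Proposition \ref{prop_char2} we can choose $t$ so that $\wp(z)\in c+W$.
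\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_twists}]
Let $Y$ be a coset of a finite index subgroup $X'\subset X(K)$ and let $Z\subset X(K)$ be finite. We must find $\chi\in Y\setminus Z$ such that $E^\chi(K)$ has positive rank. By Lemma \ref{lemma_torsion}, only finitely many characters are types of torsion points, and we may assume that they all belong to $Z$.

By Lemma \ref{lemma_infinite}, $X'$ is an infinite vector space over $\F_2$. It therefore has a subgroup $X''$ of finite index greater than $|Z|$, and one of the cosets of $X''$ contained in $Y$ is disjoint from $Z$. Applying Proposition \ref{prop_type} to that coset, we get a point $P$ of type $\chi\in Y\setminus Z$. Since $\chi\notin Z$, the point $P$ has infinite order, and so $E^\chi(K)$ has positive rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $K$ is not algebraic over a finite field, $E$ is defined over an infinite finitely generated subfield $K_0\subset K$. The $\sigma_i$ restrict to elements of $G_{K_0}$, and $K_0^{(2)}(\sigma)\subset\Kq(\sigma)$. We may therefore assume that $K=K_0$.

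The subgroup
$$X'=\{\chi\in X(K):\chi(\sigma_1)=\dots=\chi(\sigma_n)=1\}$$
has index at most $2^n$. By Theorem \ref{thm_twists} there are distinct $\chi_1,\chi_2,\ldots\in X'$ and, for each $j$, a point $P_j$ of infinite order and of type $\chi_j$. Each $P_j$ is defined over $\Kq$ and is fixed by all the $\sigma_i$, so it belongs to $E\big(\Kq(\sigma)\big)$. In the vector space $E(\Ks)\otimes\Q$, the $P_j$ are non-zero eigenvectors of $G_K$ with distinct characters. Hence they are linearly independent.
\end{proof}

To obtain Corollary \ref{cor_Q}, extend each $g_j$ to a character of $\Q^*/(\Q^*)^2$ with $g_j(-1)=1$. Then apply Theorem \ref{thm_twists} to the coset of $m$ with respect to the common kernel of the $g_j$ and of the sign character.

\section{Polynomials of higher degree}\label{sec_higher}

We start by observing that the condition on the index in Theorem \ref{thm_cubic} cannot be dropped, even for irreducible polynomials.

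\begin{example}
Let $v$ be the $2$-adic valuation on $\Q$, let $H=\{q\in\Q^*:3\mid v(q)\}$ and let $f(t)=t^3-t-1$. If $v(t)\geq0$ then $v(f(t))=0$, because $f$ has no root modulo $2$. If $v(t)<0$ then $v(f(t))=3v(t)$. Thus $f(\Q)$ misses two of the three cosets of $H$.
\end{example}

In the same way, $t^4+1$ misses the coset of negative rationals. In both examples the degree and the index have a common factor. When they are coprime and $f$ is a product of linear factors over $K$, the conclusion of Theorem \ref{thm_cubic} holds in every degree $m$, essentially by the argument of \cite{ILHJ}. Indeed, let $f(t)=\prod_i(t-e_i)$, let $\Lambda$ be a set of coset representatives and apply Lemma \ref{lemma_shift} to $S=\{-e_i/\lambda:1\leq i\leq m,\ \lambda\in\Lambda\}$. Then $f(\lambda T)/\lambda^m$ lies in the same coset for all $\lambda\in\Lambda$, so the values $f(\lambda T)$ meet every coset.

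For irreducible $f$, our proof uses the degree in an essential way. In a cubic algebra, the requirement that a product of two elements lie in $K+K\theta$ is the single equation \eqref{eq_incidence}, which is the incidence relation between points and lines of a plane. (This is the geometry behind Singer's difference sets \cite{Singer}.) In degree $m$ there are $m-2$ equations, and we know of no substitute for Lemma \ref{lemma_identity}. In particular, we do not settle Larsen's conjecture for abelian varieties of higher dimension, or the conjecture of Junker and Koenigsmann for general curves. Over the rationals, at least, we expect the restriction on the degree to be unnecessary.

\begin{conjecture}\label{conj_higher}
Let $f\in\Q[x]$ have degree $m\geq1$ and let $H\subset\Q^*$ be a subgroup whose index is finite and prime to $m$. Then every coset of $H$ contains $f(t)$ for infinitely many $t\in\Q$.
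\end{conjecture}

By the arguments of Section \ref{sec_main}, Conjecture \ref{conj_higher} would extend Theorem \ref{thm_main} to the Jacobian of every hyperelliptic curve over $\Q$ with a rational Weierstrass point.

\end{document}
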